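\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\EO}{\mathit{EO}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\tr}{\operatorname{tr}}

\title[Detection of stably trivial vector bundles]{A short proof of higher real $K$-theory detection\\ for stably trivial vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chatham, Hu and Opie proved that, for an odd prime $p$ and corank $n-r<2p^2-p-2$, the group of metastable, stably trivial rank $r$ bundles on $\CP^n$ surjects onto a higher real $K$-theory group. We give a short proof. The cofiber of the unit $\sph\to\EO_{p-1}$ has no odd homotopy in a range, and the theorem follows by induction on cells. The argument applies to any finite spectrum with even cells in that range and also covers corank $2p^2-p-2$. We then use one functional Steenrod operation to compute the target group for $n-r\le p^2-3$, recovering and extending their calculation.
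\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complex vector bundles whose rank is small compared with the dimension of the base are not determined by their $K$-theory classes. Atiyah and Rees used real $K$-theory to tell apart such bundles of rank $2$ on $\CP^3$ \cite{AR}, and Opie used topological modular forms for rank $3$ on $\CP^5$ \cite{Opie}. A systematic approach is available in the \emph{metastable range} $\frac n2\le r<n$. There, Hu identified the set of stably trivial rank $r$ bundles on $\CP^n$ with a group of stable maps \cite[Theorem 2.1]{Hu}:
\begin{equation}\label{eq:hu}
\Vect^0_r(\CP^n)\cong\{\CP^n_r,\Sigma\CP^n_r\}=\pi_0Z_{n,r},\qquad Z_{n,r}=\Sigma\CP^n_r\otimes D\CP^n_r .
\end{equation}
Here $\CP^n_r=\CP^n/\CP^{r-1}$, and $D$ denotes Spanier--Whitehead duality.

Fix an odd prime $p$, and let $\EO=\EO_{p-1}$ be higher real $K$-theory of height $p-1$ (see Section \ref{sec:eo}). The detection theorem of Chatham, Hu and Opie \cite[Theorem D]{CHO} says that every class in $\EO_0(Z_{n,r})$ comes from a vector bundle when $n-r<2p^2-p-2$. Our purpose is to give a simple proof of this theorem, which also includes the endpoint of the range.

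\begin{thmx}[See Theorem \ref{thm:even}]\label{thm:A}
Let $p$ be an odd prime and let $\frac n2\le r<n$. If $n-r\le 2p^2-p-2$, then the Hurewicz map
\[
\Vect^0_r(\CP^n)\longrightarrow\EO_0(Z_{n,r})
\]
is surjective.
\end{thmx}

To count bundles one also needs to know the target. Call the set of integers in $[r,n]$ that are congruent to $k$ modulo $p-1$ the \emph{strand} of $k$, and put
\[
K=\{k: p\mid k,\ r\le k\le n-p+1\},\qquad
J=\{k\in K:\text{the strand of $k$ has at most $p$ elements}\}.
\]

\begin{thmx}[See Section \ref{sec:image}]\label{thm:B}
If $n-r\le p^2-3$, then $\EO_0(Z_{n,r})\cong(\Z/p)^{|J|}$.
\end{thmx}

For $n-r<\frac{2p^2-p-2}{2}$ this is equivalent to \cite[Theorem 5.19]{CHO}; see Remark \ref{rmk:compare}. The next consequence includes \cite[Theorem E]{CHO}.

\begin{corx}[See Section \ref{sec:counts}]\label{cor:C}
Let $\frac n2\le r<n$ and $n-r<p(p-1)$. The number of stably trivial rank $r$ bundles on $\CP^n$ is a nonzero multiple of $p^{|K|}$. In particular, if $p\mid r$, it is divisible by $p^{p-2}$ when $n-r=(p-1)^2$, and by $p^{p-1}$ when $n-r=p^2-p-1$.
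\end{corx}

\subsection{Methods}
The proof of the detection theorem in \cite{CHO} rests on Chatham's theory of algebraic $\EO$-modules \cite{Chat}. It cofilters $\CP^n_r\otimes D\CP^n_r$ by shifted skeleta $X_l$ of $BP$, using an Adams spectral sequence, and splits this cofiltration over $\EO$, using a relative Adams spectral sequence. It then compares Atiyah--Hirzebruch spectral sequences for each $X_l$ and reassembles the pieces by a diagram chase. The sequel \cite{CHO2} quotes the theorem, and we know of no other proof.

We keep one observation from that argument, made in the proof of \cite[Corollary 5.13]{CHO}: in a range, $\pi_*\sph\to\pi_*\EO$ is surjective in odd degrees and injective in even degrees. We verify it below from the classical computations of Toda and of Hopkins and Miller, which are also inputs to \cite{CHO}. The two conditions together say that the cofiber of $\sph\to\EO$ has no odd homotopy in a range. A vanishing statement of this kind passes to even cell complexes by the usual induction on cells, so none of the steps listed above is needed.

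That $P^1$ should govern the target group is an idea of \cite{Chat}. In \cite{CHO} the group is computed by decomposing tensor products of $\EO$-modules; such splittings for projective spaces are studied further in \cite{BB}. We instead identify the group with the image of a functional operation in the sense of Steenrod \cite{Ste}, and determine that image from the relation $(P^1)^p=0$. No result of \cite{CHO} or \cite{Chat} is used in our proofs.

\subsection{Paper outline}
Section \ref{sec:background} states the results we quote. Section \ref{sec:detection} is the entire proof of Theorem \ref{thm:A}. Section \ref{sec:computation} proves Theorem \ref{thm:B} and Corollary \ref{cor:C}. The separate corank $3$ and corank $4$ calculations of \cite{CHO} are not treated here.

\subsection{Conventions}
\begin{itemize}
\item The prime $p$ is odd, and we set $m=p-1$, $q=2p-2$ and $N=4p^2-2p-4$.
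\item From now on spectra are completed at $p$. We write $\otimes$ for the smash product and take ordinary homology and cohomology with $\F_p$ coefficients.
\item An \emph{even complex} is a spectrum $Y$ built from finitely many cells, all of even dimension. Its $d$-skeleton is $Y^{(d)}$.
\item The Hurewicz map $\pi_{-1}Y\to\EO_{-1}Y$ is denoted by $h$.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Metastable vector bundles}\label{sec:bundles}
Put $c=n-r$, $X=\Sigma^\infty\CP^n_r$ and $Z=X\otimes DX$, so that $\EO_0(Z_{n,r})=\EO_{-1}Z$. The spectrum $Z$ is an even complex with cells in dimensions $[-2c,2c]$. The group \eqref{eq:hu} is finitely generated and rationally trivial, hence finite. It therefore surjects onto its $p$-primary part, which is $\pi_{-1}Z$. (The case $(n,r)=(2,1)$ is omitted in \cite{Hu}; there both sides of \eqref{eq:hu} are trivial.)

\subsection{Stable homotopy at $p$}
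For a spectrum $M$ and a finite cell spectrum $Y$, induction on the cells of $Y$ gives the following.
\begin{equation}\label{eq:cells}
\text{If $\pi_{t-d}M=0$ whenever $Y$ has a cell of dimension $d$, then $M_tY=0$.}
\end{equation}
We need the stable stems below $N$, which is the degree of $\beta_2$.

\begin{thm}[Toda \cite{Toda}; see {\cite[Theorem 4.4.20]{Rav}}]\label{thm:toda}
\leavevmode
\begin{enumerate}
\item[(a)] For $0<t<2q-1$, the only nonzero group $\pi_t\sph$ is $\pi_{q-1}\sph=\Z/p\{\alpha_1\}$. The class $\alpha_1$ is detected by $P^1$.
\item[(b)] For even $t$ with $0<t<N$, the only nonzero groups $\pi_t\sph$ are $\pi_{pq-2}\sph=\Z/p\{\beta_1\}$ and $\pi_{2pq-4}\sph=\Z/p\{\beta_1^2\}$.
\end{enumerate}
\end{thm}

\subsection{Higher real $K$-theory}\label{sec:eo}
Let $E$ be Morava $E$-theory of height $m$ over $\F_{p^m}$. Its homotopy is torsion-free and concentrated in even degrees. Let $G$ be a maximal finite subgroup of the extended Morava stabilizer group that contains an element of order $p$ and surjects onto the Galois group. Then $\EO=E^{hG}$. The transfer $\tr\colon E\to\EO$, followed by $\EO\to E$, induces $\sum_{g\in G}g$ on $\pi_*E$.

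\begin{thm}[Hopkins--Miller; see {\cite[Section 2]{Nave}} and {\cite[Section 2.4]{HMS}}]\label{thm:hm}
The homotopy fixed point spectral sequence $H^s(G;\pi_tE)\Rightarrow\pi_{t-s}\EO$ has the following form.
\begin{enumerate}
\item[(a)] Modulo transfers, which are permanent cycles in filtration zero, the $E_2$-page is $\F_p[\alpha,\beta,\Delta^{\pm1}]/(\alpha^2)$. The bidegrees $(s,t)$ of $\alpha$, $\beta$, $\Delta$ are $(1,q)$, $(2,pq)$, $(0,2pm^2)$.
\item[(b)] The classes $\alpha$ and $\beta$ detect the images of $\alpha_1$ and $\beta_1$.
\item[(c)] Up to nonzero scalars, the differentials are
\[
d_{2m+1}(\beta^i\Delta^j)=j\,\alpha\beta^{i+m}\Delta^{j-1},\qquad
d_{2m^2+1}(\alpha\beta^i\Delta^{pj+m})=\beta^{i+m^2+1}\Delta^{pj}.
\]
\end{enumerate}
\end{thm}

Consequently the $E_\infty$-page in positive filtration has basis
\begin{equation}\label{eq:einfty}
\beta^i\Delta^{pj}\quad(1\le i\le m^2),\qquad\qquad
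\alpha\beta^i\Delta^j\quad(0\le i<m,\ j\not\equiv-1\bmod p).
\end{equation}
The second family accounts for all the odd stems. We write $|\Delta|=2pm^2$.

\begin{rmk}
Including the Galois group gives $\pi_{q-1}\EO=\Z/p$ and $\EO_2=L_{K(2)}\mathit{TMF}$, which are the values used in \cite{CHO}. The same notation is sometimes used, as in \cite{CHO2}, for the fixed points of the intersection $G_0$ of $G$ with the small stabilizer group. By Galois descent (see \cite[Lemma 1.37]{BG}), $E^{hG_0}$ represents $W(\F_{p^m})\otimes_{\Z_p}\EO_*(-)$. For that spectrum, Theorem \ref{thm:A} says that the Hurewicz image generates the target over $W(\F_{p^m})$. Literal surjectivity would fail: for $c=p-1$ and $p\mid r$, the source $\pi_{-1}Z$ has order $p$ (Remark \ref{rmk:small}), while the target has order $p^{p-1}$.
\end{rmk}

\section{$\EO_{p-1}$ detection for corank at most $2p^2-p-2$}\label{sec:detection}

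Let $C$ be the cofiber of the unit $\sph\to\EO$.

\begin{lemma}\label{lem:gap}
Let $k$ be even with $|k|\le N$. Then
\begin{enumerate}
\item[(a)] $\pi_{k-1}\EO$ is generated by the images of the classes $\alpha_1\beta_1^i$ of degree $k-1$;
\item[(b)] $\pi_{k-1}C=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A class $\alpha\beta^i\Delta^j$ from \eqref{eq:einfty} lies in stem $k-1$ when $k=q+i(pq-2)+j|\Delta|$. Since $0\le i<m$,
\[
q\le q+i(pq-2)\le|\Delta|-pq+2\le|\Delta|-q .
\]
The value $j=-1$ does not occur in \eqref{eq:einfty}. If $j\ge1$ or $j\le-2$, then
\[
|k|\ge|\Delta|+q=N+2p(p-1)(p-3)+2>N .
\]
Hence $j=0$, and $\alpha\beta^i$ detects $\alpha_1\beta_1^i$.

(b) Consider the exact sequence
\[
\pi_{k-1}\sph\longrightarrow\pi_{k-1}\EO\longrightarrow\pi_{k-1}C\longrightarrow\pi_{k-2}\sph\longrightarrow\pi_{k-2}\EO .
\]
The first map is surjective by (a). By Theorem \ref{thm:toda}(b), the source of the last map is $0$, $\Z_p$, $\Z/p\{\beta_1\}$ or $\Z/p\{\beta_1^2\}$. The group $\Z_p$ injects into $\pi_0E$, and $\beta$ and $\beta^2$ appear in \eqref{eq:einfty}. So the last map is injective.
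\end{proof}

\begin{thm}\label{thm:even}
If $Y$ is an even complex with cells in dimensions $[-N,N]$, then $h\colon\pi_{-1}Y\to\EO_{-1}Y$ is surjective.
\end{thm}

\begin{proof}
The sequence $\pi_{-1}Y\to\EO_{-1}Y\to C_{-1}Y$ is exact, and $C_{-1}Y=0$ by Lemma \ref{lem:gap}(b) and \eqref{eq:cells}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The hypothesis says that $2c\le N$. By Section \ref{sec:bundles}, it suffices to apply Theorem \ref{thm:even} to $Y=Z$.
\end{proof}

\section{Computation of $\EO_{-1}(\CP^n_r\otimes D\CP^n_r)$ for $n-r\le p^2-3$}\label{sec:computation}

Since $h$ is surjective, its target is determined by its kernel. We show that this is also the kernel of an elementary invariant $e$, and then compute the image of $e$.

\subsection{A functional operation}
Let $P$ be the transpose of $P^1$. It acts on homology, lowers degree by $q$, and satisfies $P^p=0$ by the Adem relations.

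\begin{defn}
For an even complex $Y$, put $Q(Y)=H_{-q}Y/P(H_0Y)$. Given $f\in\pi_{-1}Y$, choose a class $u$ in $H_0$ of the cofiber of $f$ that maps to the generator on the new cell. Then $Pu$ lies in $H_{-q}Y$, and we let $e(f)$ be its class in $Q(Y)$.
\end{defn}

This defines a natural homomorphism $e\colon\pi_{-1}Y\to Q(Y)$. Since $P^p=0$,
\begin{equation}\label{eq:constraint}
P^{p-1}\phi=0\quad\text{for every $\phi\in H_{-q}Y$ that represents a value of $e$.}
\end{equation}
Write $Y'=Y^{(-q-2)}$ and $\overline Y=Y/Y'$. Note that $Q(\overline Y)=Q(Y)$.

\begin{lemma}\label{lem:bottom}
The map $e\colon\pi_{-1}\overline Y\to Q(Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $W$ be any even complex with no cells below dimension $-q$. By Theorem \ref{thm:toda}(a) and \eqref{eq:cells}, we have $\pi_{-1}(W/W^{(-q)})=0$. So $\pi_{-1}W^{(-q)}=H_{-q}W\otimes\alpha_1$ surjects onto $\pi_{-1}W$. After rescaling $\alpha_1$ we have $e(y\otimes\alpha_1)=[y]$. Thus $e$ is surjective for $W$, and it is injective provided $Pz\otimes\alpha_1$ vanishes in $\pi_{-1}W$ for each $0$-cell $z$.

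Apply the same description to $W^{(-2)}$, for which $Q(W^{(-2)})=H_{-q}W$. The attaching map of $z$ has the form $y\otimes\alpha_1$, and evaluating $e$ on it gives $y=Pz$. This attaching map is null in $W$, as required.
\end{proof}

\begin{prop}\label{prop:kernel}
If $Y$ is an even complex with cells in dimensions $[-(2p^2-6),2p^2-6]$, then $\ker h=\ker e$. Hence $\EO_{-1}Y$ is isomorphic to the image of $e$.
\end{prop}

\begin{proof}
The second statement follows from the first and Theorem \ref{thm:even}. By Lemma \ref{lem:bottom}, $\ker e$ is the kernel of the top map in the square
\[
\begin{CD}
\pi_{-1}Y @>>> \pi_{-1}\overline Y\\
@VhVV @VVhV\\
\EO_{-1}Y @>>> \EO_{-1}\overline Y .
\end{CD}
\]
It is therefore enough to show that the bottom and right maps are injective.

If $Y'$ has a cell of dimension $d$, then $-1-d$ lies strictly between $|\alpha_1|=q-1$ and $|\alpha_1\beta_1|=2p^2-5$. So $\EO_{-1}Y'=0$ by Lemma \ref{lem:gap}(a) and \eqref{eq:cells}, and the bottom map is injective.

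For the right map, let $F$ be the cofiber of $(1,\tr)\colon\sph\oplus E\to\EO$. We claim that $\pi_kF=0$ for even $k$ with $-|\Delta|<k\le q$. In degree $k-1$, the homotopy of $\sph\oplus E$ is $0$ or $\Z/p\{\alpha_1\}$, and it injects into that of $\EO$. It remains to check surjectivity in degree $k$. A class $\beta^i\Delta^{pj}$ from \eqref{eq:einfty} has stem at least $pq-2>q$ if $j\ge0$, and stem less than $m^2pq-p|\Delta|=-|\Delta|$ if $j<0$. Hence $\pi_k\EO$ embeds in $H^0(G;\pi_kE)$. By Theorem \ref{thm:hm}(a), the latter group is generated by transfers, together with $1$ when $k=0$. These classes come from $\pi_k(\sph\oplus E)$, which proves the claim.

The cells of $\overline Y$ have dimensions $d$ with $-q\le d\le 2p^2-6<|\Delta|$. So $F_0\overline Y=0$ by \eqref{eq:cells}, and $\pi_{-1}\overline Y\oplus E_{-1}\overline Y\to\EO_{-1}\overline Y$ is injective.
\end{proof}

\subsection{The image for stunted projective spaces}\label{sec:image}
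The cohomology of $X$ has a basis of classes $x_k\in H^{2k}X$ for $r\le k\le n$. We have $P^1x_k=kx_{k+m}$, where $x_k=0$ for $k>n$. The Adams splitting (see \cite{McG}) writes $X$ as a sum of even complexes, one for each strand. The summand for a strand has one cell of dimension $2k$ for each $k$ in it.

We identify $H_{-d}Z=H_{-d}(X\otimes DX)$ with the space of linear endomorphisms of $H^*X$ that raise degree by $d$. By the Cartan formula, $P\phi=\phi P^1-P^1\phi$. For $\phi\in H_{-q}Z$ and $\psi\in H_0Z$, write $\phi(x_k)=\phi_kx_{k+m}$ and $\psi(x_k)=\psi_kx_k$. Then
\[
(P\psi)_k=k(\psi_{k+m}-\psi_k)\qquad(r\le k\le n-m).
\]
The differences $\psi_{k+m}-\psi_k$ can be chosen freely. Therefore $\phi\mapsto(\phi_k)_{k\in K}$ identifies $Q(Z)$ with $\F_p^K$.

\begin{prop}\label{prop:image}
For all $r<n$, the image of $e\colon\pi_{-1}Z\to\F_p^K$ is the coordinate subspace $\F_p^J$.
\end{prop}

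\begin{proof}
Let $\phi$ represent a value of $e$, and let $k\in K\setminus J$. The strand of $k$ contains $p+1$ successive terms $a,a+m,\dots,a+pm$ that include both $k$ and $k+m$. The first $p$ of these represent every residue modulo $p$ exactly once, and $k$ represents zero. Using \eqref{eq:constraint} and the identity $(s-t)^{p-1}=\sum_{i=0}^{p-1} s^it^{p-1-i}$ over $\F_p$, we find
\[
0=\sum_{i=0}^{p-1}(P^1)^{p-1-i}\phi\,(P^1)^ix_a
=\sum_{i=0}^{p-1}\phi_{a+im}\prod_{\substack{0\le j<p\\ j\ne i}}(a+jm)\;x_{a+pm}
=(p-1)!\,\phi_k\,x_{a+pm}.
\]
So $\phi_k=0$, and the image lies in $\F_p^J$.

Conversely, let $k\in J$, and let $A$ be the summand of $X$ for the strand of $k$. The retract $Y=A\otimes DA$ of $Z$ has no cells below dimension $-(p-1)q$. If $Y'$ has a cell of dimension $d$, then $0<-2-d<pq-2$. Thus $\pi_{-2}Y'=0$ by Theorem \ref{thm:toda}(b) and \eqref{eq:cells}, and $\pi_{-1}Y\to\pi_{-1}\overline Y\cong Q(Y)$ is surjective. The endomorphism that sends $x_k$ to $x_{k+m}$ and kills the other basis elements lies in $H_{-q}Y$. Its class, the $k$-th basis vector of $\F_p^K$, is therefore a value of $e$.
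\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $2c\le2p^2-6$, Propositions \ref{prop:kernel} and \ref{prop:image} give $\EO_{-1}Z\cong\F_p^J$.
\end{proof}

\begin{rmk}\label{rmk:compare}
Consider a strand $a,a+m,\dots,a+sm$, and let $u,v\in\{0,\dots,p-1\}$ be the residues modulo $p$ of its first and last terms. Conditions A, B and C of \cite[Theorem 5.19]{CHO} read $u<s$, $u<v$ and $s+v-u=p$. Since $v\equiv u-s\pmod p$, they hold together exactly when $u<s\le p-1$. The first multiple of $p$ in the progression is $a+um$, so this says that the strand contains an element of $J$, necessarily unique. Hence the number $j(n,r)$ of \cite{CHO} equals $|J|$.
\end{rmk}

\subsection{Lower bounds for vector bundle counts}\label{sec:counts}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Section \ref{sec:bundles} and Proposition \ref{prop:image}, the finite group $\Vect^0_r(\CP^n)$ surjects onto $\F_p^J$. If $c<p(p-1)$, then every strand has at most $p$ elements, so $J=K$. If also $p\mid r$ and $c\ge p-1$, then $|K|=\lfloor(c-p+1)/p\rfloor+1$. This equals $p-2$ for $c=(p-1)^2$, and $p-1$ for $c=p^2-p-1$.
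\end{proof}

\begin{rmk}\label{rmk:small}
If $c\le2p-3$, the cells of $Z'$ have dimensions in $[-2q+2,-q-2]$. Then $\pi_{-1}Z'=\pi_{-2}Z'=0$ by Theorem \ref{thm:toda}(a), and Lemma \ref{lem:bottom} gives $\pi_{-1}Z\cong\F_p^K$. In this range $|K|\le1$, and we recover \cite[Theorem B]{CHO} at odd primes.
\end{rmk}

\end{document}
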